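\documentclass[twocolumn,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\dec}{\operatorname{dec}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\MP}{\textsc{MergePartition}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\renewcommand{\paragraph}[1]{\vspace{0.09in}\noindent{\bf\boldmath #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{In-Place Parallel Partition using Prime Strides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Kuszmaul and Westover that an
array can be partitioned in place, using exclusive reads and writes,
with linear work and span $O(\log n\log\log n)$. Their algorithm encodes
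prefix sums in the order of the input elements. Ours needs no encoding
and no prefix-sum array. It applies a single divide-and-conquer routine
to blocks, then to arithmetic progressions, and then to the whole array.
The work is linear because an integer has few prime divisors.

The algorithm is deterministic, and it improves the span to $O(\log n)$.
Combining it with their randomized striding step, we also recover their
guarantee of span $O(\log n\log\log n)$ together with cache behavior
that is optimal up to low-order terms.
\end{abstract}

\section{Introduction}

In the \defn{parallel partition} problem, a predicate labels each
element of an array as a predecessor or a successor, and the
predecessors must be moved to the front. This is the main step of
parallel quicksort. The textbook solution uses a prefix sum to compute
the destination of every element. It has work $O(n)$ and span
$O(\log n)$, and it is EREW, meaning that no variable is ever accessed
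by two threads at once \cite{Blelloch96}. However, it needs $\Theta(n)$
words of auxiliary memory.

Kuszmaul and Westover \cite{KW20} showed how to do without this memory.
Their first result is a deterministic in-place EREW algorithm with work
$O(n)$ and span $O(\log n\log\log n)$. Their second result uses the
first as a subroutine. For cache lines of size $b$ and any
$\delta\in(0,1/2)$ with $\delta\ge1/\polylog n$, it achieves work $O(n)$
and, with high probability, span
\[
 O(\log n\log\log n+b\log n/\delta^2)
\]
and $(1+O(\delta))n/b$ cache misses.

Most of the effort goes into the first result. The array is rearranged
so that every prefix is rich in the majority class. Counters are encoded
in the relative order of pairs of elements, and a prefix sum is run on
the encoded counters. A recursive phase then moves the elements without
conflicts. Inputs with repeated elements require a second encoding,
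which temporarily overwrites some of them.

Later work has not removed this machinery in the fork-join setting. Gu,
Obeya, and Shun \cite{GOS21} describe a simple divide-and-conquer
partition, but at polylogarithmic span it is not work-efficient. Hutton
and Melrod \cite{HM25} extend the encoding approach to other problems.
Goodrich and Sridhar \cite{GS26} give a short $O(\log n)$-span partition
algorithm in a different, synchronous model. There, $n$ processors each
hold one element in private memory while the array serves as scratch
space for a prefix sum; fewer processors require a separate schedule.
That argument does not give the theorems of \cite{KW20}, where a
thread's memory disappears when the thread ends, and where the same
program must remain in place when one processor runs its threads in
turn.

\paragraph{Results}
We prove both results of \cite{KW20}, in their model and with the
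$\log n\log\log n$ term improved to $\log n$.

Our \defn{Prime Striding Algorithm} is deterministic and has work $O(n)$
and span $O(\log n)$ (Theorem~\ref{thm:main}). It touches the array only
by evaluating the predicate and by swapping, so repeated elements need
no attention. Its three phases all call the same short routine, and any
one call on the whole array is already a correct partition. The only
real task is to bound the work, which we do with Parseval's identity.

Adding the randomized step of \cite{KW20} gives work $O(n)$, span
$O(b\log n/\delta^2)$, and, with high probability, $(1+O(\delta))n/b$
cache misses (Theorem~\ref{thm:cache}). As usual, a faster partition
also gives a faster in-place quicksort: with random pivots, it has work
$O(n\log n)$ and span $O(\log^2n)$ with high probability.

Several ingredients come from earlier work. The divide-and-conquer
routine is essentially that of \cite[Section~5.3]{GOS21}. Partitioning
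strided subsequences is due to Francis and Pannan \cite{FP92}, and Frias
and Petit \cite{FP08} adapted it to cache lines. Sorting blocks first,
so that interleaved subsequences look alike, is familiar from Leighton's
columnsort \cite{Leighton85}. Placing most elements with a fixed access
pattern and then repairing the rest is also the plan of expander-based
compaction \cite{Peserico18}. The Fourier description of Riemann sums is
classical (see \cite{RW06}), and the scarcity of prime divisors is a
standard tool in fingerprinting \cite{KR87} and in constructing sets
with small Fourier coefficients \cite{AIKPS90}. The randomized step in
Section~\ref{sec:cache} and its analysis are due to \cite{KW20}; we
include the proof. What is new, as far as we know, is the use of many
prime strides at once to make the simple routine work-efficient.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main}
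presents and analyzes the Prime Striding Algorithm.
Section~\ref{sec:cache} adds the cache guarantee, and
Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{KW20}, except that our arrays are indexed from
$0$. We write $\log$ for $\log_2$.

\paragraph{Workflow Model}
Parallelism comes from parallel-for-loops, which may be nested and used
recursively. Each iteration is a thread with its own copy of $O(1)$
arguments, and the loop ends when all of its threads have ended. The
\defn{work} is the total number of operations, and the \defn{span} is
the running time on unboundedly many processors. A loop adds $O(1)$ to
the largest span of its iterations. Arithmetic on indices takes constant
time.

\paragraph{Memory Model}
Threads are asynchronous. An algorithm is \defn{EREW} if threads that
may run concurrently never access the same variable. It is
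\defn{in-place} if, apart from the input, it uses only $\polylog n$
words per thread, and threads are nested to depth at most $\polylog n$.
A thread may share its memory with its children, and that memory is
freed when the thread ends.

\paragraph{The Parallel Partition Problem}
The input is an array $A$ of length $n$ and a constant-time function
$\dec$, which equals $1$ on \defn{predecessors} and $0$ on
\defn{successors}. A sequence is \defn{partitioned} if its predecessors
all come before its successors. Given a \defn{cut} $z$, we call an
element \defn{misplaced} if it is a successor at an index less than $z$
or a predecessor at an index at least $z$.

\paragraph{Standard Tools}
We use three classical facts without proof.
\begin{itemize}
\item \emph{Chebyshev's bound.} The $D$-th prime is $O(D\log D)$.
\item \emph{Parseval's identity.} For a bounded, piecewise-constant
function $F$ of period $n$, let $\|F\|^2=\frac1n\int_0^n|F|^2$ and
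\[
 \widehat F(\xi)=\frac1n\int_0^nF(x)\exp(-2\pi\mathrm{i}\xi x/n)\,dx .
\]
Then $\|F\|^2=\sum_{\xi\in\mathbb Z}|\widehat F(\xi)|^2$.
\item \emph{Hoeffding's inequality} \cite{Hoeffding63}. A sum of $s$
independent $[0,1]$-valued random variables differs from its mean by
$\delta s$ or more with probability at most $2\exp(-2\delta^2s)$.
\end{itemize}

\section{An In-Place Partition Algorithm with Span $O(\log n)$}
\label{sec:main}

\paragraph{Algorithm Outline}
One can partition an array by recursively partitioning its halves and
then exchanging two runs of elements. This has span $O(\log n)$ and work
$O(n\log n)$. We will see that the work drops to $O(n)$ if only
$O(n/\log n)$ elements are misplaced, so it suffices to partition the
array approximately.

To do so, we partition short arithmetic progressions, each consisting of
about $p$ positions spaced about $n/p$ apart. This succeeds if most
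progressions contain their fair share of predecessors. An input can
defeat any single $p$, by being periodic with a frequency divisible by
$p$. But a frequency has few prime divisors, so no input defeats many
primes.

Rather than search for a good prime, we split the array into interleaved
lanes and use a different prime in each. Beforehand we partition short
blocks of the array, which makes all the lanes nearly identical.
Figure~\ref{fig:alg} shows the whole algorithm.

\begin{figure*}[t]
\caption{The Prime Striding Algorithm. Here $L=\lceil\log n\rceil$,
$D=L^3$, and $p_0<\dots<p_{D-1}$ are the first $D$ primes.}
\label{fig:alg}
\begin{algorithmic}
\Procedure{MergePartition}{$S$, $r$}
  \Comment{Partitions $S$ and returns its number of predecessors}
  \If{$|S|=1$} \Return $\dec(S[0])$ \EndIf
  \State Cut $S$ into consecutive pieces $S_1,\dots,S_u$ of length
         $\lceil|S|/r\rceil$ (the last may be shorter)
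  \ForAll{$t\in\{1,\dots,u\}$ in parallel}
     $v_t\gets\MP(S_t,r)$
  \EndFor
  \State $a\gets0$, $k\gets0$
     \Comment{The first $a$ elements are partitioned and contain $k$ predecessors}
  \For{$t=1,\dots,u$ in serial}
    \ForAll{$0\le i<\min(a-k,v_t)$ in parallel}
       swap $S[k+i]$ and $S[a+v_t-1-i]$
    \EndFor
    \State $a\gets a+|S_t|$, $k\gets k+v_t$
  \EndFor
  \State \Return $k$
\EndProcedure
\State
\Procedure{PrimeStriding}{$A$, $n$}
  \ForAll{blocks $S$ of $L^8$ consecutive positions, in parallel}
     $\MP(S,L)$ \Comment{Block Phase}
  \EndFor
  \ForAll{$0\le j<D$ in parallel} \Comment{Striding Phase}
    \State $g_j\gets D\lfloor n/(Dp_j)\rfloor$
    \ForAll{$i\in\{j,j+D,\dots,j+g_j-D\}$ in parallel}
       $\MP((A[i],A[i+g_j],A[i+2g_j],\dots),L)$
    \EndFor
  \EndFor
  \State $\MP(A,2)$ \Comment{Cleanup Phase}
\EndProcedure
\end{algorithmic}
\end{figure*}

\paragraph{The Merging Routine}
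The routine $\MP(S,r)$ acts on an arithmetic progression $S$ of array
positions, specified by its start, stride, and length. It partitions up
to $r$ pieces of $S$ recursively and in parallel. It then \defn{joins}
the pieces, one at a time, to the partitioned prefix on their left.

\begin{lemma}\label{lem:merge}
Let $|S|=m$, $r\ge2$, and $d=1+\lceil\log_rm\rceil$.
\begin{enumerate}
\item[(a)] $\MP(S,r)$ is EREW and partitions $S$. It has work $O(md)$
and span $O(rd)$, and any chain of nested calls uses $O(rd)$ words.
\item[(b)] If $r=2$, and at most $e$ elements are misplaced with respect
to some cut, then the work is $O(m+e\log m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Before a join, the prefix ends with $a-k$ successors and the next piece
begins with $v_t$ predecessors. Let $q=\min(a-k,v_t)$. The join
exchanges the first $q$ of these successors with the last $q$ of these
predecessors. Afterwards the predecessors among the first $a+|S_t|$
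elements occupy exactly the first $k+v_t$ positions, as required. The
swaps are disjoint, and concurrent calls use disjoint positions and
write to different counters, so the routine is EREW.

A call at depth $\ell$ has at most $\lceil m/r^\ell\rceil$ elements, so
there are at most $d$ levels. Apart from recursion, a call takes $O(r)$
span and memory. Its work is linear in its length, since $q\le|S_t|$.
This proves (a).

For (b), there are fewer than $2m$ calls, so it suffices to count swaps.
A call receives the elements that were originally in its range. It makes
no more swaps than the range has successors, and no more than the range
has predecessors. Hence a call lying on one side of the cut makes no
more swaps than its range has misplaced elements. Such calls make at
most $e$ swaps per level. At most one call at depth $\ell$ straddles the
cut, and it makes at most $\lceil m/2^\ell\rceil$ swaps. Summing over
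the levels gives $O(m+e\log m)$.
\end{proof}

\paragraph{The Three Phases}
Let $L=\lceil\log n\rceil$ and $D=L^3$, and let $p_0,\dots,p_{D-1}$ be
the first $D$ primes. By Chebyshev's bound, once $n$ exceeds an absolute
constant we have
\[
 p_j\le L^4\ \text{ for all $j$},\qquad L^8\le n .
\]
We assume this from now on; on smaller inputs we run only the last
phase.

The \defn{Block Phase} cuts $A$ into blocks of $L^8$ consecutive
positions (the last may be shorter) and partitions each block.

For $0\le j<D$, \defn{lane} $j$ is the set of positions congruent to $j$
modulo $D$. Its stride is
\[
 g_j=D\lfloor n/(Dp_j)\rfloor,
\]
which is $n/p_j$ rounded down to a multiple of $D$. The residue classes
modulo $g_j$ divide lane $j$ into \defn{groups}. Since $n\ge Dp_j$, we
have $g_j\ge n/(2p_j)$, so a group has at most $2p_j\le L^8$ positions.
The \defn{Striding Phase} partitions every group of every lane.

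The \defn{Cleanup Phase} calls $\MP(A,2)$.

\paragraph{Why Primes Work}
The next lemma describes the Striding Phase in an idealized form, where
strides need not be integers.

\begin{lemma}\label{lem:primes}
Let $H:\mathbb R\to[-1,1]$ have period $n$ and mean zero, and be
constant on $[y,y+1)$ for each integer $y$. Define
\[
 M_p(x)=\frac1p\sum_{t=0}^{p-1}H(x+tn/p).
\]
Then $\sum_{p\text{ prime}}\|M_p\|^2=O(\log n)$.
\end{lemma}
\begin{proof}
Shifting $H$ by $tn/p$ multiplies $\widehat H(\xi)$ by
$\exp(2\pi\mathrm{i}\xi t/p)$. Averaging over $t$ shows that
$\widehat{M_p}(\xi)$ equals $\widehat H(\xi)$ if $p\mid\xi$, and is $0$
otherwise. Now $\widehat H(0)=0$, and a nonzero $\xi$ has at most
$\log|\xi|$ prime divisors. So by Parseval's identity,
\[
 \sum_p\|M_p\|^2\le\sum_{\xi\ne0}|\widehat H(\xi)|^2\log|\xi| .
\]
The terms with $|\xi|\le n^3$ sum to at most
$3\log n\cdot\|H\|^2\le3\log n$. Each of the $n$ unit intervals
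contributes at most $1/(\pi|\xi|)$ to $|\widehat H(\xi)|$, so the
remaining terms sum to at most
$\sum_{|\xi|>n^3}n^2\log|\xi|/\xi^2=O(1)$.
\end{proof}

We now transfer this to the actual groups. The Block Phase leaves the
array in long runs, and this makes rounding harmless.

\begin{lemma}\label{lem:few}
Let $k$ be the number of predecessors in $A$. After the Striding Phase,
$O(n/L)$ elements are misplaced with respect to the cut $k$.
\end{lemma}
\begin{proof}
Consider $A$ just after the Block Phase. Let $H(y)=\dec(A[y])-1$ for
integers $0\le y<k$, and $H(y)=\dec(A[y])$ for integers $k\le y<n$.
Extend $H$ to be constant on each $[y,y+1)$ and to have period $n$. It
has mean zero, so Lemma~\ref{lem:primes} applies.

Suppose that a group $G$ contains $k_G$ predecessors and has $z_G$
positions below $k$. Once $G$ is partitioned, its predecessors fill its
first $k_G$ positions. It then has exactly
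\[
 e_G=|k_G-z_G|=\Big|\sum_{y\in G}H(y)\Big|
\]
misplaced elements. We must bound $\sum_Ge_G$.

On $[0,n)$, the function $H$ is constant between consecutive
\emph{breakpoints}: the ends of the blocks (including $0$ and $n$), one
point inside each block, and $k$. There are $O(n/L^8)$ breakpoints. Call
a position \emph{bad} if it is within distance $L^7$ of a breakpoint.
There are $O(n/L)$ bad positions. Let $\beta_G$ be the number of them in
$G$.

Fix a lane $j$, and write $p=p_j$ and $g=g_j$. Then $0\le n/p-g<D$ and
$pD\le L^7$. Let $G$ be the group whose first position is $i=aD+j$,
where $0\le a<g/D$, and let $x\in[aD,aD+D)$. For $0\le t<p$, the point
$i+tg$ is a position of $G$, and
\[
 |(x+tn/p)-(i+tg)|<D+tD\le L^7 .
\]
Thus $H(x+tn/p)=H(i+tg)$ unless $i+tg$ is bad. Any other position of $G$
is at least $pg>n-L^7$, and so is bad. Since $|H|\le1$, it follows that
\[
 e_G\le p\,|M_p(x)|+2\beta_G .
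\]

Average this over $x\in[aD,aD+D)$, and sum over the groups of the lane.
The intervals tile $[0,g)\subseteq[0,n/p)$, and $M_p$ has period $n/p$.
So the first terms on the right add up to at most
\[
 \frac pD\int_0^{n/p}|M_p|=\frac1D\int_0^n|M_p|\le\frac nD\|M_p\| .
\]
Finally, sum over the lanes. By Cauchy--Schwarz and
Lemma~\ref{lem:primes},
\begin{align*}
 \sum_Ge_G&\le\frac n{\sqrt D}\Big(\sum_j\|M_{p_j}\|^2\Big)^{1/2}
            +2\sum_G\beta_G\\
          &=O\big(n\sqrt{L/D}+n/L\big)=O(n/L).\qedhere
\end{align*}
\end{proof}

Putting the phases together gives the first main result.

\begin{theorem}\label{thm:main}
The Prime Striding Algorithm is a deterministic in-place EREW partition
algorithm with work $O(n)$ and span $O(\log n)$. Any chain of nested
threads uses $O(\log n)$ words in total. The algorithm changes the array
only by swapping a successor with a later predecessor.
\end{theorem}
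\begin{proof}
In each of the first two phases, we call $\MP$ with $r=L$ on disjoint
sets of size at most $L^8$. By Lemma~\ref{lem:merge}(a) with $d\le9$,
these calls take $O(n)$ work in total, and $O(L)$ span and memory. The
Cleanup Phase partitions $A$ with $O(\log n)$ span and memory. By
Lemmas~\ref{lem:merge}(b) and~\ref{lem:few}, its work is $O(n)$.

The thread for lane $j$ computes $p_j$ privately, by brute force. We
test primality by counting divisors, we count the primes up to $q$, and
we obtain $p_j$ by counting the $q\in\{0,\dots,L^4\}$ for which there
are at most $j$ primes up to $q$. These are three nested sums of
$O(L^4)$ terms each. Binary recursion evaluates them with $O(\log L)$
span and memory, and with $\polylog n$ work over all lanes.
\end{proof}

\section{A Cache-Efficient Partition Algorithm}\label{sec:cache}

We now reduce the number of cache misses to nearly $n/b$. As in the
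Hybrid Smoothed Striding Algorithm of \cite{KW20}, one randomized pass
confines the disorder to a small window. We then finish the window with
the tools of Section~\ref{sec:main}.

\paragraph{Modeling Cache Misses}
We follow the conventions of \cite{KW20}. Memory consists of lines of
$b$ cells, and $A$ starts at a line boundary. Each processor has an LRU
cache of $\polylog n$ lines, with an exponent of our choice, and
scheduling is not charged. A table of $\polylog n$ words may be pinned
in every cache, and the one-time cost of loading it is ignored. As in
\cite{KW20}, we use this for a table $X$ of random offsets, which each
thread reads from its own processor's copy.\footnote{Per-processor
copies are not needed for exclusivity. Each node of the recursion in
Step~1 can instead write private copies of $X$ for its children, using a
parallel loop with $O(s)$ work and $O(1)$ span. The work and span bounds
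are unchanged. If one also wishes to charge cache misses for these
copies, which \cite{KW20} does not do for $X$, let each leaf handle
$\lceil1/\delta\rceil$ sets $U_i$. The copies then cost
$O(\delta n/b+s)$ misses, the span bound grows by a factor of
$1/\delta$, and Corollary~\ref{cor:cache} still follows by taking
$\delta=(b/\log\log n)^{1/3}$.} All other accesses are charged. Our
bounds do not depend on how threads are assigned to processors.

\paragraph{Formal Algorithm Description}
Fix a constant $c\ge1$, and let $\delta\in(0,1/2)$ satisfy
$\delta\ge1/\polylog n$. Set
\[
 m=\lceil n/b\rceil,\quad
 s=\lceil(c+1)\ln n/\delta^2\rceil,\quad
 g=\lceil m/s\rceil .
\]
If $m\le s$, we use the usual serial two-pointer partition, which takes
time $O(sb)$ and $m+O(1)$ misses. Otherwise $sg\le2m$. We pad $A$ with
virtual successors to $sg$ lines, and view it as $s$ \defn{chunks} of
$g$ lines each, numbered from $0$. The \defn{Hybrid Algorithm} has three
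steps.

\emph{Step 1.} Choose $X[0],\dots,X[s-1]$ independently and uniformly
from $\{0,\dots,g-1\}$. For $0\le i<g$, let $U_i$ consist of line
$(i+X[t])\bmod g$ of chunk $t$, for every $t$. The sets $U_i$ are
disjoint and cover the array. In parallel over $i$, partition $U_i$ with
the serial algorithm and count its predecessors, $k_i$. We implement
this loop as a binary recursion that returns $\min_ik_i$ and
$\max_ik_i$. The \defn{window} $W$ consists of the chunks $t$ with
\[
 \lfloor\min\nolimits_ik_i/b\rfloor\le t<\lceil\max\nolimits_ik_i/b\rceil .
\]
Let $w$ be the number of lines in $W$. If $w=0$, stop.

\emph{Step 2.} Run the Prime Striding Algorithm on the $w$ lines of $W$,
treating each line as a single item. A line is labeled by its last
element, and two lines are swapped serially, cell by cell.

\emph{Step 3.} Run $\MP(W,2)$ on the elements of $W$, with two changes.
A call on at most $b$ elements uses the serial algorithm, and each
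thread of a join performs up to $b$ consecutive swaps.

Every swap in these steps exchanges a successor (element or line) with a
later predecessor. A line that contains padding is labeled a successor,
as are all the lines after it. So the padding never moves, and it need
not be stored.

\paragraph{Algorithm Analysis}
We first show that Step 1 leaves little to do. The argument is that of
\cite{KW20}.

\begin{proposition}\label{prop:window}
After Step 1, only predecessors lie before $W$, only successors lie
after $W$, and at most $g$ lines contain both kinds of element. With
probability at least $1-n^{-c}$, we have $w\le8\delta m$.
\end{proposition}
\begin{proof}
The predecessors of $U_i$ fill its first $k_i$ cells, and its line $t$
lies in chunk $t$. So at most one line of $U_i$ is mixed, and the
statements about $W$ follow from its definition.

The quantity $k_i/b$ is a sum of $s$ independent $[0,1]$-valued
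variables, namely the fractions of predecessors in the original lines of
$U_i$. Each of these lines is uniform in its chunk, so the mean of
$k_i/b$ does not depend on $i$. By Hoeffding's inequality and a union
bound, all the $k_i/b$ are within $\delta s$ of this mean, except with
probability $2g\exp(-2\delta^2s)\le n^{-c}$. In that case $W$ has at
most $2\delta s+2\le4\delta s$ chunks, so $w\le4\delta sg\le8\delta m$.
\end{proof}

\begin{theorem}\label{thm:cache}
The Hybrid Algorithm is an in-place EREW partition algorithm. It always
has work $O(n)$ and span $O(b\log n/\delta^2)$. With probability at
least $1-n^{-c}$, it incurs at most $(1+O(\delta))n/b+O(1)$ cache
misses.
\end{theorem}

The additive constant is absorbed whenever $b\le\delta n$. Taking
$\delta=\sqrt{b/\log\log n}$ gives the combined guarantee of
\cite{KW20}.

\begin{corollary}\label{cor:cache}
If $b=o(\log\log n)$, then there is an in-place EREW partition algorithm
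with work $O(n)$ and span $O(\log n\log\log n)$ that incurs
$(1+o(1))n/b$ cache misses with high probability.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:cache}]
Step 3 partitions $W$, so the algorithm is correct by
Proposition~\ref{prop:window}. Concurrent threads work on disjoint
cells, and the only new storage is $X$, which has $s=\polylog n$ words.
It remains to bound the cost of each step.

Step 1 has work $O(n)$ and span $O(sb+\log n)$. The $s$ lines of $U_i$
fit in cache, so each line of $A$ is loaded at most once. The recursion
adds $O(g)$ misses, and writing $X$ adds $O(s/b+1)$.

By Theorem~\ref{thm:main}, Step 2 performs $O(w)$ operations, with
$O(\log n)$ on any dependency path. Each operation takes time $O(b)$ and
incurs $O(1)$ misses. So Step 2 has work $O(wb)$ and span $O(b\log n)$,
and it incurs $O(w)$ misses.

After Step 2, cut $W$ between the predecessor lines and the successor
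lines. Only mixed lines contain misplaced elements, so there are at most
$gb$ such elements. The number of swaps in a join depends only on how
many predecessors its two sides contain, and our changes to $\MP$ do not
affect this. By Lemma~\ref{lem:merge}(b), the joins of Step 3 therefore
make $O(wb+gb\log n)$ swaps. Each base case has at least $b/2$ elements,
so there are $O(w)$ calls. A join with $q$ swaps uses $\lceil q/b\rceil$
threads, so there are $O(w+g\log n)$ threads in all. Each spends $O(b)$
time on $O(1)$ lines. Thus Step 3 has work $O(wb+gb\log n)$ and span
$O(b\log n)$, and it incurs $O(w+g\log n)$ misses.

We have $g\log n=O(\delta^2m)$, and always $w\le2m$. Hence the total
work is $O(n)$ and the total span is $O(sb)=O(b\log n/\delta^2)$. Since
$s=O(\delta n)$, the number of misses is $m+O(w+\delta m+1)$.
Proposition~\ref{prop:window} completes the proof.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

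In-place parallel partition does not require storing information in the
input. Two passes over fixed sets of positions bring every array close
enough to partitioned that plain divide-and-conquer finishes in linear
work.

Our contribution is to the theory only. Blocks of size $\log^8n$ are too
large for realistic inputs, and for practical use we know of no reason
to prefer our algorithm to the Recursive Smoothed Striding Algorithm of
\cite{KW20}. Is there an equally simple deterministic algorithm with
small parameters?

Two other questions concern the span. For constant $b$,
Theorem~\ref{thm:cache} gives $(1+o(1))n/b$ misses with any span that
grows faster than $\log n$. Can the span be $O(\log n)$, with a miss
bound that still holds for every schedule? And can
Theorem~\ref{thm:main} be matched under binary forking, where a loop of
$R$ iterations adds $\Theta(\log R)$ to the span and our bound becomes
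$O(\log^2n)$?

\end{document}
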